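\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sS}{\mathrm{s}}
\newcommand{\sF}{\mathrm{f}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact Noise Margins of Extended PID Control\\ for Uncertain Stochastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
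Qu and Zhao (2025) gave sufficient conditions on the gains of an extended PID controller for the mean square stabilization of nonaffine stochastic systems of any relative degree. In this paper we replace them by the weaker condition $M<M_*$, where $M$ is the Lipschitz constant of the diffusion and $M_*$ is given by a frequency-domain formula. Together with nominal stability, this condition is necessary and sufficient for uniform mean square stability of plants that may vary with time, and for uniform mean square contraction of time-invariant plants. The worst steady-state root mean square error under noise of intensity $\sigma$ is exactly $\sigma/(M_*-M)$. For stability of time-invariant plants, we determine the gains for which $M_*$ is still the exact margin. For classical PID the true margin is at most $\sqrt2M_*$, and the factor $\sqrt2$ is sharp. The worst plants convert noise into a coherent oscillation. As a result, and in contrast to the known noise-free criteria, testing only plants with linear drift can overestimate the margin by an arbitrarily large factor.
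\end{abstract}

\section{Introduction}
Most industrial feedback loops are closed by proportional-integral-derivative (PID) controllers, and the plants in these loops are usually nonlinear, imperfectly known and noisy. A theory of PID should therefore say which gains work for a whole class of such plants, and how large an error the noise can cause.

Sufficient conditions came first. Zhao and Guo found explicit gain sets for second-order affine \cite{ZG17} and nonaffine \cite{ZG22} systems, and stochastic plants of relative degree two were treated in \cite{ZZ,ZY}. Qu and Zhao \cite{QZ} reached an arbitrary relative degree $n$. In their setting the drift is $L$-Lipschitz in the state and strongly monotone in the input, and the diffusion is $M$-Lipschitz. Their main theorem requires positive gains $k_0,\dots,k_n$ with
\begin{equation}\label{QZ}
\min\big\{k_0^2,\ k_i^2-2k_{i-1}k_{i+1}\ (1\le i<n),\ k_n^2-k_{n-1}\big\}>\bar k:=L\sum_{i=0}^nk_i+k_nM^2 .
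\end{equation}
It concludes that the mean square error decays exponentially to a level set by the noise at the setpoint, with constants that depend only on the gains, $L$ and $M$.

Exact regions have since been found for noise-free plants. Zhao \cite{Z26} determined the PI and PID regions for nonaffine multivariable systems of orders one and two. Zhao, Zhu and Guo \cite{ZZG} solved the scalar second-order problem under one-sided derivative bounds. In both works the linear members of the class decide the question. For nonlinear It\^o equations, sufficient frequency-domain conditions go back to Levit \cite{Levit}; see the survey \cite{PU}.

This raises the question of which gains work in the presence of noise. We introduce a number $M_*$, depending on the gains and on $L$, and prove the following for every $n$.
\begin{itemize}
\item The estimate of \cite{QZ} holds over all time-varying plants if and only if the nominal loop is stable and $M<M_*$. The same gains are exactly those that make the time-invariant class of \cite{QZ} uniformly contracting (Theorem~\ref{thm:main}). They include all gains satisfying \eqref{QZ}.
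\item For the estimate itself on the time-invariant class, $M_*$ is the exact margin if and only if the critical frequency is infinite. This covers all PI controllers and a binomial design of every order. For all other gains the margin is strictly larger, and for classical PID it is larger by at most the sharp factor $\sqrt2$ (Theorem~\ref{thm:ti}).
\item The best constant in the steady-state error bound is $(M_*-M)^{-2}$ (Theorem~\ref{thm:ss}).
\end{itemize}

Sufficiency in Theorem~\ref{thm:main} uses the classical spectral factorization argument behind the Kalman--Yakubovich--Popov lemma. The main work is necessity, for which linear plants are not enough. We construct plants in which a fast channel absorbs the noise, while a monotone nonlinearity passes the absorbed power to a slow oscillation. Their nonlinearities are interpolated along a prescribed trajectory, as is done for deterministic Lur'e systems by Kharitenko and Scherer \cite{KS}.

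Section~\ref{sec:form} formulates the problem. Section~\ref{sec:stab} states the stability results, and Section~\ref{sec:perf} treats performance and design. The proofs are in Section~\ref{sec:proof}. Section~\ref{sec:ex} analyzes an example, and three auxiliary lemmas are proved in the Appendix.

\section{Mathematical Formulation}\label{sec:form}
\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. The space $\C^p$ is identified with $\R^{2p}$, with $\ip ab=\Re(a^*b)$. The symbol $\Delta$ denotes the difference between the values of a quantity at two points. The Fourier transform is $\hat\varphi(\omega)=\int e^{-\ii\omega t}\varphi(t)\dd t$. A polynomial is Hurwitz if all its roots have negative real part. The positive constant $C$ may change from line to line.

\subsection{The Control System}
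Let $n\ge1$, and consider
\begin{equation}\label{plant}
\dd x_i=x_{i+1}\dd t\quad(1\le i<n),\qquad \dd x_n=f(t,x;u)\dd t+g(t,x)\dd B_t .
\end{equation}
Here $x=(x_1,\dots,x_n)\in\R^{nd}$, $u\in\R^d$, and $B$ is an $m$-dimensional standard Brownian motion. The functions $f$, $\partial f/\partial u$ and $g$ are continuous. The output $x_1$ should track a setpoint $y^*\in\R^d$, and we put $z^*=(y^*,0,\dots,0)$. The extended PID controller with real gains $k_0,\dots,k_n$ is
\begin{equation}\label{pid}
u(t)=k_0\int_0^te(s)\dd s+\sum_{i=1}^nk_ie^{(i-1)}(t),\qquad e=y^*-x_1 .
\end{equation}

\subsection{Assumptions}
Fix $L,M\ge0$.
\begin{assumption}\label{A1}
For all $t,u,x,x'$, we have $|f(t,x;u)-f(t,x';u)|\le L|x-x'|$ and $\|g(t,x)-g(t,x')\|_{\HS}\le M|x-x'|$.
\end{assumption}
\begin{assumption}\label{A2}
The symmetric part of $\partial f/\partial u$ is everywhere at least $I_d$.
\end{assumption}
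\begin{assumption}\label{A3}
There is $u^*\in\R^d$ with $f(t,z^*;u^*)=0$ for all $t$, and the noise intensity $\sigma:=\sup_t\|g(t,z^*)\|_{\HS}$ is finite.
\end{assumption}
Let $\F(L,M)$ be the class of all plants $(d,m,f,g,y^*)$ satisfying these assumptions. Let $\F_0(L,M)$ be the subclass in which $f$ and $g$ do not depend on $t$. For such plants Assumption~\ref{A3} follows from Assumption~\ref{A2} \cite[Proposition 4.1]{ZG22}, so $\F_0(L,M)$ is the class studied in \cite{QZ}.

\section{Global Mean Square Stability}\label{sec:stab}
The first property below is the conclusion of \cite[Theorem 1]{QZ}. The second says that the closed loop forgets its initial state.

\begin{definition}\label{def:stab}
The gains \emph{stabilize} a class of plants if there are $C_1,C_2,\lambda>0$ such that, for every plant in the class and every $x(0)$, we have $\sup_t\E[|x(t)|^2+|u(t)|^2]<\infty$ and
\begin{equation}\label{est}
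\E|x(t)-z^*|^2\le C_1\big[|x(0)-z^*|^2+|u^*|^2\big]e^{-\lambda t}+C_2\sigma^2,\qquad t\ge0 .
\end{equation}
\end{definition}

\begin{definition}
Let $X=(\int e,x)$ be the closed-loop state, where the integrator may start from any value. The gains \emph{contract} a class if there are $C_1,\lambda>0$ such that, for every plant in the class, any two solutions driven by the same Brownian motion satisfy $\E|\Delta X(t)|^2\le C_1e^{-\lambda t}|\Delta X(0)|^2$.
\end{definition}

Define
\[
K(s)=\sum_{i=0}^nk_is^i,\quad D(s)=s^{n+1}+K(s),\quad W(\omega)=\sum_{i=1}^n\omega^{2i},\quad
\Phi(\omega)=\Re\big[\overline{K(\ii\omega)}D(\ii\omega)\big].
\]
We abbreviate $|K(\ii\omega)|$ to $|K|$. The function $\Phi$ is an even polynomial of degree at most $2n$, and its coefficient of $\omega^{2n}$ is $k_n^2-k_{n-1}$. On the convex set $\T=\{(\tau,\beta)\in[0,\infty)^2:4\tau\beta\ge L^2\}$, put $\Phi_{\tau,\beta}=\Phi-\tau|K|^2-\beta W$, and let
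\[
\gamma_*=\sup_{(\tau,\beta)\in\T}\ \inf_{\omega>0}\frac{\Phi_{\tau,\beta}}{W},\qquad
\gamma_1=\inf_{\omega>0}\frac{\Phi-L|K|\sqrt W}{W},\qquad
\gamma_\infty=k_n^2-k_{n-1}-Lk_n .
\]
If $k_n>0$, then $\gamma_\infty$ is the limit of the middle quotient as $\omega\to\infty$, and $\gamma_*\le\gamma_1\le\gamma_\infty$. If also $\gamma_*>0$, we set
\[
M_*=\sqrt{2\gamma_*/k_n},\qquad M_1=\sqrt{2\gamma_1/k_n},\qquad M_\infty=\sqrt{2\gamma_\infty/k_n}.
\]

\begin{theorem}\label{thm:main}
For all $n\ge1$, all $L,M\ge0$ and all real gains, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $D$ is Hurwitz and $\gamma_*>k_nM^2/2$;
\item[\rm(b)] the gains stabilize $\F(L,M)$;
\item[\rm(c)] the gains contract $\F_0(L,M)$.
\end{itemize}
In this case the gains also contract $\F(L,M)$.
\end{theorem}

\begin{remark}
Condition (a) contains \eqref{QZ} with room to spare. By \cite[Proposition 2]{QZ}, condition \eqref{QZ} yields a matrix $P>0$ with last column $k=(k_0,\dots,k_n)^\top$ such that $PA+A^\top P+2\bar kI<0$, where $A$ is the companion matrix of $D$. Thus $D$ is Hurwitz. Evaluating the inequality on $(1,\ii\omega,\dots,(\ii\omega)^n)^\top$ gives $\Phi\ge(\bar k+\varepsilon)(1+W)$ for some $\varepsilon>0$. Since $|K|^2\le|k|^2(1+W)$, the pair $(\tau,\beta)=(L/(2|k|),L|k|/2)$ gives $\gamma_*>k_nM^2$. So \eqref{QZ} implies $M_*>\sqrt2M$, whereas (a) asks only for $M_*>M$.
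\end{remark}

\begin{remark}
The necessity proofs for Theorem~\ref{thm:main} use only plants with $d\le6$ and $m=1$. We make no necessity claim for the subclass $d=1$.
\end{remark}

We next ask for stabilization of the time-invariant class alone.

\begin{theorem}\label{thm:ti}
{\rm(i)} If the gains stabilize $\F_0(L,M)$, then $D$ is Hurwitz, $\gamma_\infty>k_nM^2/2$ and $\gamma_1\ge k_nM^2/4$.

{\rm(ii)} Let $D$ be Hurwitz and $\gamma_*>0$. Let $M_0$ be the supremum of those $M$ for which the gains stabilize $\F_0(L,M)$. Then
\[
M_*\le M_0\le\min\{M_\infty,\sqrt2M_1\},
\]
and $M_0=M_*$ if and only if $\gamma_*=\gamma_\infty$.

{\rm(iii)} Let $D$ be Hurwitz and $\gamma_1>0$. If $n\le2$ or $L=0$, then $\gamma_*=\gamma_1$, and therefore
\[
M_*\le M_0\le\sqrt2M_* .
\]
The constant $\sqrt2$ cannot be lowered, even for $n=2$ and $L=0$.
\end{theorem}

\begin{remark}
For classical PID, $\Phi=k_0^2+(k_1^2-2k_0k_2)\omega^2+(k_2^2-k_1)\omega^4$. Condition \eqref{QZ} bounds these three coefficients separately. By (iii), condition (a) says that the gains are positive, $k_1k_2>k_0$, and $\gamma_1>k_2M^2/2$. For $M=0$ this is the analogue, for Assumption~\ref{A1}, of the frequency condition of \cite{Z26}.
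\end{remark}

The strict inequality $M_0>M_*$ comes from the following criterion. It adapts the multipliers of Zames and Falb \cite{ZF} to the It\^o equation \eqref{plant}, and the number $J$ is the price paid for the noise.

\begin{proposition}\label{prop:ZF}
Let $D$ be Hurwitz, and let $(\tau,\beta)\in\T$ satisfy $\inf_{\omega>0}\Phi_{\tau,\beta}/W>0$. Let $\kappa\ge0$ be an even Schwartz function with $\int\kappa\le1$, and let $\gamma>0$. Suppose that
\[
N:=(1-\hat\kappa)\Phi_{\tau,\beta}-\gamma W>0\ \text{ on }\R,\qquad
J:=\frac1{8\pi}\int_\R\frac{\hat\kappa^2|K|^2}{N}\dd\omega<\infty .
\]
If $(k_n/2+J)M^2<\gamma$, then the gains stabilize $\F_0(L,M)$.
\end{proposition}

\section{Parameter Design and Performance Analysis}\label{sec:perf}
The number $M_*$ also determines the worst steady-state error.

\begin{theorem}\label{thm:ss}
Suppose that condition {\rm(a)} holds. Then every plant in $\F(L,M)$ satisfies
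\begin{equation}\label{ss}
\limsup_{T\to\infty}\frac1T\int_0^T\E|x(t)-z^*|^2\dd t\le\frac{\sigma^2}{(M_*-M)^2}.
\end{equation}
For plants in $\F_0(L,M)$, the limit of $\E|x(t)-z^*|^2$ exists and obeys the same bound.

The constant is the best possible. Given $\sigma>0$ and $0<r<\sigma/(M_*-M)$, there is a plant in $\F(L,M)$ with noise intensity $\sigma$ for which $\liminf_{t\to\infty}\E|x(t)-z^*|^2\ge r^2$ from every initial state. If $\gamma_*=\gamma_\infty$, this plant can be taken in $\F_0(L,M)$.
\end{theorem}

For two families of gains, these results answer both questions in closed form on the class of \cite{QZ}.

\begin{corollary}\label{cor}
{\rm(i)} A PI controller stabilizes $\F_0(L,M)$ if and only if
\[
k_0>0,\qquad k_1>0,\qquad k_1^2-k_0>k_1(L+M^2/2).
\]

{\rm(ii)} Let $n\ge1$ and $b\ge1$. The gains $k_i=k_n\binom ni b^{n-i}$ stabilize $\F_0(L,M)$ if and only if
\[
k_n>nb+L+M^2/2 .
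\]

In both cases, for stabilizing gains, the supremum of $\lim_{t\to\infty}\E|x(t)-z^*|^2$ over the plants in $\F_0(L,M)$ with noise intensity $\sigma$ equals
\[
\sigma^2\Big(\sqrt{2(k_n-k_{n-1}/k_n-L)}-M\Big)^{-2}.
\]
\end{corollary}

\begin{remark}
For $M=0$, part (i) is the PI region of \cite{Z26}. The gains in (ii) satisfy $k_2^2-2k_1k_3=k_n^2b^{2n-4}n^2(n-1)(5-n)/12$. So for $n\ge5$ they violate \eqref{QZ}, however large $k_n$ is.
\end{remark}

\section{Proof of the Main Results}\label{sec:proof}
\subsection{Preliminaries}
Unless we say otherwise, $D$ is Hurwitz, so all gains are positive. As in \cite{QZ}, put
\[
y_0=\int_0^t(x_1-y^*)\dd s+\frac{u^*}{k_0},\qquad y=(y_1,\dots,y_n)=x-z^*,\qquad Y=(y_0,y).
\]
Let $v=\sum_{i=0}^nk_iy_i=u^*-u$ and $F(t,y,v)=f(t,y+z^*;u^*-v)$, and regard $g$ as a function of $(t,y)$. The closed loop is
\begin{equation}\label{cl}
\dd y_i=y_{i+1}\dd t\quad(0\le i<n),\qquad \dd y_n=F(t,y,v)\dd t+g(t,y)\dd B_t .
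\end{equation}
The assumptions on $f$ say that $F(t,0,0)=0$, that $F$ is $L$-Lipschitz in $y$, and that $\ip{\Delta F}{\Delta v}\le-|\Delta v|^2$ for fixed $(t,y)$. Conversely, such a pair $(F,g)$ defines a plant for every choice of $u^*$. Hence every initial state $Y(0)$ occurs in Definition~\ref{def:stab}, and $|Y(0)|^2$ is comparable to $|x(0)-z^*|^2+|u^*|^2$.

For $(\tau,\beta)\in\T$, define the quadratic form
\[
q(F,v,y)=-\ip Fv-(1-\tau)|v|^2+\beta|y|^2 .
\]
Since $L|\Delta y||\Delta v|\le\tau|\Delta v|^2+\beta|\Delta y|^2$, any two points of the graph of $F(t,\cdot,\cdot)$ satisfy
\begin{equation}\label{q}
q(\Delta F,\Delta v,\Delta y)\ge0 .
\end{equation}
Taking one point to be the origin gives $q(F,v,y)\ge0$.

Let $\mathcal L$ be the generator of \eqref{cl}, whose coefficients are locally Lipschitz. Because $\ip Fv\le L|y||v|$, the positive definite form $V_0=|v|^2+\sum_{i<n}|y_i|^2$ satisfies $\mathcal LV_0\le C(V_0+\sigma^2)$. So solutions exist for all time \cite[Theorem 3.5]{Kh}, and
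\begin{equation}\label{apriori}
\|Y(t)\|_2\le Ce^{Ct}(|Y(0)|+\sigma),
\end{equation}
where $C$ depends only on the gains, $L$ and $M$.

\begin{lemma}\label{lem:V}
Let $(\tau,\beta)\in\T$ and $0\le\gamma<\inf_{\omega>0}\Phi_{\tau,\beta}/W$. There are $\varepsilon>0$ and positive definite forms $V(Y)=\frac12\sum p_{ij}\ip{y_i}{y_j}$ and $Q(Y)$, with coefficients independent of the plant, such that $p_{nn}=k_n$ and
\begin{equation}\label{LV}
\mathcal LV=-q(F,v,y)-Q(Y)+\frac{k_n}2\|g\|_{\HS}^2,\qquad Q(Y)\ge\gamma|y|^2+\varepsilon|Y|^2 .
\end{equation}
Moreover, $Q(\varphi,\ii\omega\varphi,\dots,(\ii\omega)^n\varphi)=\Phi_{\tau,\beta}(\omega)|\varphi|^2$ for all $\varphi\in\C^d$.
\end{lemma}

\begin{proof}
The coefficient of $\omega^{2n}$ in $\Phi_{\tau,\beta}$ is $(1-\tau)k_n^2-k_{n-1}-\beta$. It is positive, so $\tau<1$ and $\Phi_{\tau,\beta}(0)=(1-\tau)k_0^2>0$. Hence the even polynomial $\Phi_{\tau,\beta}-\gamma W-\varepsilon(1+W)$ is nonnegative for some $\varepsilon>0$. It therefore equals $|\sum_{i=0}^nh_i(\ii\omega)^i|^2$ for some real $h_i$. Put $Q=\gamma|y|^2+\varepsilon|Y|^2+|\sum h_iy_i|^2$.

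Write $y_{n+1}=F$, and associate with a symmetric form $\sum c_{ij}\ip{y_i}{y_j}$ the polynomial $\sum c_{ij}s^is'^j$. Differentiating a form in $Y$ along $\dot y_i=y_{i+1}$ multiplies its polynomial by $s+s'$. If $Q(s,s')$ denotes the polynomial of $Q$, then the polynomial of $-q-Q$ is
\[
\tfrac12\big[K(s)s'^{n+1}+K(s')s^{n+1}\big]+(1-\tau)K(s)K(s')-\beta\sum_{i=1}^n(ss')^i-Q(s,s').
\]
It vanishes at $(\ii\omega,-\ii\omega)$ for all $\omega$. So it equals $\frac12(s+s')\sum_{i,j=0}^np_{ij}s^is'^j$ with $(p_{ij})$ real and symmetric. Comparing the coefficients of $s'^{n+1}$ gives $p_{in}=k_i$, and It\^o's formula gives \eqref{LV}.

For the plant $F=-v$, $g=0$, all solutions tend to zero and $\dot V\le-\varepsilon|Y|^2$. Thus $V$ is positive definite.
\end{proof}

By localization, \eqref{LV} gives
\begin{equation}\label{diss}
\E V(Y(T))+\E\int_0^T(q+Q)\dd t\le V(Y(0))+\frac{k_n}2\E\int_0^T\|g\|_{\HS}^2\dd t .
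\end{equation}

\begin{lemma}\label{lem:dual}
Let $\mathcal H$ be the convex hull of the planar curve $\{(|K|^2/W,\Phi/W):\omega>0\}$. Then $\gamma_*=\inf_{(a,b)\in\mathcal H}(b-L\sqrt a)$, and the supremum defining $\gamma_*$ is attained. Moreover, $b\ge a-C$ on $\mathcal H$.
\end{lemma}

\begin{proof}
The even polynomial $\Phi-|K|^2$ has degree at most $2n$ and no constant term. It is therefore $O(W)$, which gives $b\ge a-C$. In particular the infimum in the lemma, say $\gamma'$, is finite. Since $L\sqrt a\le\tau a+\beta$ for $(\tau,\beta)\in\T$, we have $\gamma_*\le\gamma'$.

The open convex set $\{a>0,\ b<\gamma'+L\sqrt a\}$ is disjoint from $\mathcal H$, so a line separates the two. This line is not vertical, because $\mathcal H$ has points with $a>0$. Write it as $b=\tau a+\beta+\gamma'$. Then $\tau a+\beta\ge L\sqrt a$ for all $a>0$, which means $(\tau,\beta)\in\T$. Since $\mathcal H$ lies above the line, $\Phi_{\tau,\beta}\ge\gamma'W$.
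\end{proof}

\subsection{The Worst Plants}
Call $r>0$ \emph{sustainable} in a class, at noise intensity $\sigma$, if there is a constant $C_r$ with the following property. For all $T,\delta>0$ the class contains a plant of noise intensity $\sigma$ such that, for each $t_0\ge0$, some solution with a deterministic initial state $|Y(t_0)|\le C_r$ satisfies $\|y(t_0+T)\|_2\ge r-\delta$.

If the gains stabilize the class, then taking $t_0=0$ and letting $T\to\infty$ in \eqref{est} shows that
\begin{equation}\label{obstr}
r^2\le C_2\sigma^2\quad\text{for every sustainable }r .
\end{equation}

\begin{lemma}\label{lem:worst}
A number $r>0$ is sustainable
\begin{itemize}
\item[\rm(i)] in $\F(L,M)$ at intensity $\sigma>0$, if $\gamma_*r^2<\frac{k_n}2(\sigma+Mr)^2$;
\item[\rm(ii)] in $\F_0(L,M)$ at intensity $0$, if $\gamma_1<k_nM^2/4$;
\item[\rm(iii)] in $\F_0(L,M)$ at intensity $\sigma>0$, if $\gamma_\infty r^2\le\frac{k_n}2(\sigma+Mr)^2$.
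\end{itemize}
\end{lemma}

Parts (i) and (ii) use Lemmas~\ref{lem:ext} and~\ref{lem:avg} of the Appendix. In both, $\chi(\eta)=\min\{\eta^2,R^2\}$ with $R$ large, and $\zeta$ is a standard normal variable.

\begin{proof}[Proof of {\rm(i)}]
\emph{Step 1: the oscillation.} Let $\mathcal P=\frac{k_n}2(\sigma+Mr)^2$, which is the power supplied by the noise. By Lemma~\ref{lem:dual}, there is $(a,b)\in\mathcal H$ with $(b-L\sqrt a)r^2<\mathcal P$. Every point in the convex hull of a connected planar set is a convex combination of two points of the set (the Fenchel--Bunt theorem). Let $\omega_1,\omega_2$ be the corresponding frequencies and $\mu_1,\mu_2$ the weights. After a small change of the frequencies we may assume $a>0$. Define, in $\C^2$,
\[
\bar y_0(t)=r\Big(\sqrt{\mu_j/W(\omega_j)}\,e^{\ii\omega_jt}\Big)_{j=1,2},\qquad \bar y_i=\bar y_0^{(i)},\qquad \bar v=\sum_{i=0}^nk_i\bar y_i .
\]
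For all $t$ we have $|\bar y|=r$, $|\bar v|=\rho:=r\sqrt a$, and $\ip{\dot{\bar y}_n+\bar v}{\bar v}=br^2$. Put
\[
\vartheta=\bar v/\rho,\qquad w(t,y)=L\min\{|y|,r\}\vartheta(t),\qquad G(y)=\sigma+M|y|,\qquad \Psi=\dot{\bar y}_n+\bar v-Lr\vartheta .
\]
The function $\Psi$ is the additional force needed to maintain $\bar Y$. Its power is $\ip\Psi{\bar v}=(b-L\sqrt a)r^2<\mathcal P$.

\emph{Step 2: the nonlinearity.} Choose $R$ so that $\bar\chi:=\E\chi(\sqrt{\mathcal P}\zeta)>\ip\Psi{\bar v}$. Define $\nu>0$ by $2\nu\rho^2=\bar\chi-\ip\Psi{\bar v}$. For $t,\eta\in\R$, prescribe
\[
\Pi_0(t,\eta,\bar v(t))=\Psi(t)+\nu\bar v(t)+\frac{\chi(\eta)-\bar\chi}{\rho}\vartheta(t),\qquad \Pi_0(t,0,0)=0 .
\]
We claim that, for small $\varepsilon>0$ and large $\Lambda_0$, any two of these points satisfy
\begin{equation}\label{pair}
\ip{\Delta\Pi_0}{\Delta v}+\varepsilon|\Delta\Pi_0|^2\le|\Delta\eta|^2+\Lambda_0|\Delta t|^2 .
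\end{equation}
For two points of the first kind, this follows from $|\Delta\Pi_0|\le C(|\Delta t|+|\Delta\eta|)$ and $|\Delta v|\le C|\Delta t|$. For one point of each kind, it follows because $\Pi_0$ is bounded and
\[
\ip{\Pi_0}{\bar v}=\chi(\eta)-\nu\rho^2\le\eta^2-\nu\rho^2 .
\]
For two points of the second kind it is trivial.

Apply Lemma~\ref{lem:ext} with $(\eta,\sqrt{\Lambda_0}\,t)$ in place of $\eta$. It extends $\Pi_0$ to a Lipschitz map on $\R\times\R\times\C^2$ that satisfies \eqref{pair}. Put $\Pi=\Pi_0-\nu v$. For fixed $t$,
\begin{equation}\label{slack}
\ip{\Delta\Pi}{\Delta v}\le|\Delta\eta|^2-\nu|\Delta v|^2 .
\end{equation}
Also $\E\Pi(t,\sqrt{\mathcal P}\zeta,\bar v(t))=\Psi(t)$, so $\bar Y$ solves the averaged equation \eqref{avg}. Lemma~\ref{lem:avg} now provides the required plants, with $d=5$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Without access to time, the plant must read the phase of the oscillation from the direction of the noise. This costs half of the power.

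Choose $\omega>0$ with $K(\ii\omega)\ne0$ and $(\Phi-L|K|\sqrt W)/W<k_nM^2/4$. Let $\bar y_0=re^{\ii\omega t}/\sqrt W\in\C$, and define $\bar y_i$, $\bar v$, $\rho=|\bar v|$, $\vartheta$ and $\Psi$ as above. Then $\Psi=\mu\bar v$ for a complex constant $\mu$, and
\[
\rho^2\Re\mu=r^2(\Phi-L|K|\sqrt W)/W<k_nM^2r^2/4 .
\]
Choose $\alpha\in(0,1/2)$ and $R$ so that $\alpha\bar\chi>\rho^2\Re\mu$, where now $\bar\chi=\E\chi(\sqrt{k_n/2}\,Mr\zeta)$.

The complex linear functional $\ell(y)=\vartheta(0)\,\bar y(0)^*y/r$ has norm one, and $\ell(\bar y(t))=r\vartheta(t)$. Put
\[
w(y)=L\ell(y),\qquad G(y)=\frac M{\sqrt2}\big(|y|,\ell(y)\big)\in\R\times\C .
\]
Then $G$ is $M$-Lipschitz, $G(0)=0$, and $G(\bar y)=Mr(1,\vartheta)/\sqrt2$. For $\xi\in\R$ and $\vartheta\in\C$ with $|\vartheta|=1$, prescribe
\[
\Pi_0\Big(\frac{\xi}{\sqrt2}(1,\vartheta),\ \rho\vartheta\Big)=\frac{\alpha\chi(\xi)}\rho\vartheta,\qquad \Pi_0(0,0)=0 .
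\]
Take two points with parameters $(\xi,\vartheta)$ and $(\xi',\vartheta')$, and let $\theta=\ip\vartheta{\vartheta'}$. Then
\begin{align*}
|\Delta\eta|^2&=\xi^2+\xi'^2-(1+\theta)\xi\xi'\ge\tfrac12(1-\theta)(\xi^2+\xi'^2),\\
\ip{\Delta\Pi_0}{\Delta v}&=\alpha(1-\theta)\big(\chi(\xi)+\chi(\xi')\big)\le2\alpha|\Delta\eta|^2 .
\end{align*}
Since $|\eta|=|\xi|$, we have $|\chi(\xi)-\chi(\xi')|\le2R|\Delta\eta|$. Also $\chi(\xi)|\vartheta-\vartheta'|\le R|\xi|\sqrt{2(1-\theta)}\le2R|\Delta\eta|$. Hence $|\Delta\Pi_0|\le4\alpha R|\Delta\eta|/\rho$. The bounds on $\ip{\Delta\Pi_0}{\Delta v}$ and $|\Delta\Pi_0|$ also hold when one of the points is the origin.

As $2\alpha<1$, Lemma~\ref{lem:ext} extends $\Pi_0$ to the whole space. Put $\Pi=\Pi_0+(\mu-\alpha\bar\chi/\rho^2)v$. The added coefficient has negative real part, so $\ip{\Delta\Pi}{\Delta v}\le|\Delta\eta|^2$. The mean of $\Pi$ along $\bar Y$ is $\mu\bar v=\Psi$, so $\bar Y$ solves \eqref{avg}. Lemma~\ref{lem:avg} applies and gives time-invariant plants.
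\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Choose $\theta\ge1$ such that $2(\theta k_n-k_{n-1}/k_n-L)r^2=(\sigma+Mr)^2$. On $\C^p$, with $d=m=2p$, take
\[
F=Ly_n-(\theta+\ii\Omega)v,\qquad g=\big(\sigma+M\min\{|y_n|,r\}\big)I_d/\sqrt d .
\]
Start from $Z:=(y_0,\dots,y_{n-1})=0$ and $|y_n|=r$. We work on $[0,T]$, with constants independent of $\Omega$ and $d$. By \eqref{apriori}, $\|Y\|_2\le C$.

In the equation for $v$, the only term containing $\Omega$ is $-\ii k_n\Omega v\,\dd t$. Integrating that equation gives $\|\int_0^tv\,\dd s\|_2\le C/\Omega$. Since $\dot Z$ is a fixed linear function of $(Z,v)$, Gronwall's inequality gives $\|Z\|_2\le C/\Omega$.

Let $U=|v|^2/k_n^2$. Using $y_n=v/k_n+O(|Z|)$, It\^o's formula gives
\[
\dd U=\Big[-\frac{(\sigma+Mr)^2}{r^2}U+\big(\sigma+M\min\{\sqrt U,r\}\big)^2+O\big(|Z|(1+|v|)\big)\Big]\dd t+\frac2{k_n}\ip v{g\,\dd B}.
\]
The sum of the first two drift terms is at most $C|U-r^2|$ in absolute value. The martingale has second moment at most $C/d$. Hence $\E|U(T)-r^2|\le C(\Omega^{-1}+d^{-1/2})$. It follows that $\|y_n(T)\|_2\to r$ as $\Omega,d\to\infty$.
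\end{proof}

\subsection{Stability and Performance}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: sufficiency.} Assume (a), and apply Lemma~\ref{lem:V} with $k_nM^2/2<\gamma<\gamma_*$ and a suitable pair $(\tau,\beta)$. Since $\frac{k_n}2(\sigma+M|y|)^2\le\gamma|y|^2+C\sigma^2$, we get $\mathcal LV\le-\varepsilon|Y|^2+C\sigma^2$. Hence
\begin{equation}\label{estY}
\E|Y(t)|^2\le C|Y(0)|^2e^{-\lambda t}+C\sigma^2,
\end{equation}
which gives (b).

The identity \eqref{LV} also holds for the difference of two solutions, with $\Delta F$ and $\Delta g$ in place of $F$ and $g$. By \eqref{q} and $\|\Delta g\|_{\HS}\le M|\Delta y|$, the drift of $V(\Delta Y)$ is at most $-\varepsilon|\Delta Y|^2$. So the gains contract $\F(L,M)$, from any initial time. In particular (c) holds.

\emph{Step 2: $D$ must be Hurwitz.} Let the gains be arbitrary, and consider the scalar plant $f=u-u^*$, $g=0$. Its closed loop has characteristic polynomial $D$, so (c) forces $D$ to be Hurwitz.

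Now suppose that \eqref{est} holds for these plants. If $k_0=0$ and $u^*\ne0$, then $x\to z^*$ would give $\dot x_n\to-u^*$, which is impossible. So $k_0\ne0$, and the coordinates $Y$ are available. For each root $\mu$ of $D$, the real and imaginary parts of $e^{\mu t}(1,\mu,\dots,\mu^n)$ are solutions. Since $\mu\ne0$, \eqref{est} forces $\Re\mu<0$.

\emph{Step 3: {\rm(b)} implies {\rm(a)}.} If $\gamma_*\le k_nM^2/2$, then by Lemma~\ref{lem:worst}(i) every $r$ is sustainable at intensity $1$. This contradicts \eqref{obstr}.

\emph{Step 4: {\rm(c)} implies {\rm(a)}.} Suppose that (c) holds and $\gamma_*\le k_nM^2/2$. Use the construction of Lemma~\ref{lem:worst}(i) with $r=1$ and $\sigma\in(0,1]$. The inequalities $b\ge a-C$ and $b-L\sqrt a<\frac{k_n}2(1+M)^2$ bound $a$. They therefore bound $|\bar v|$ and $|\bar Y|$, uniformly in $\sigma$.

Given $T$, take one of the plants \eqref{fastslow} for which the solution $Y$ starting at $(\bar Y(0),0)$ has $\|y(T)\|_2\ge1/2$. Only the slow component of its drift depends on $t$. This dependence is smooth, and it is Lipschitz uniformly in $(y,v)$. By \eqref{slack}, for fixed $(t,y)$,
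\[
\ip{\Delta F}{\Delta v}\le-|\Delta v|^2-\nu|\Delta v^{\sS}|^2 .
\]

We make this plant time-invariant by adding a clock. For large $\theta\ge2$, the polynomial $s^{n+1}+\theta K(s)$ changes sign between $-2\theta k_n$ and $-\theta k_n/2$. So it has a root $\mu<0$, and $K(\mu)\ne0$. Append a scalar noise-free channel with drift $-\theta v^\dagger$. For every $\Lambda>0$ it has a solution with $v^\dagger=\Lambda e^{\mu t}$.

Choose a smooth Lipschitz function $\Theta$ with $\Theta(e^{\mu t})=t$ on $[0,T]$, and replace $t$ by $\Theta(v^\dagger/\Lambda)$ in $F$. This changes $\ip{\Delta F}{\Delta v}$ by at most $C\Lambda^{-1}|\Delta v^\dagger||\Delta v^{\sS}|$. For large $\Lambda$ this is at most $\nu|\Delta v^{\sS}|^2+|\Delta v^\dagger|^2$. The enlarged plant thus belongs to $\F_0(L,M)$. With the clock started as above, it reproduces every solution of the original plant on $[0,T]$.

Let $Y'$ be the solution of the original plant starting at $0$. Applying (c) to the enlarged plant and \eqref{apriori} to $Y'$ gives
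\[
\tfrac12\le\|Y(T)-Y'(T)\|_2+\|Y'(T)\|_2\le Ce^{-\lambda T/2}+Ce^{CT}\sigma,
\]
with $C$ independent of $T$ and $\sigma$. Taking $T$ large and then $\sigma$ small gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ZF}]
Fix a plant in $\F_0(L,M)$ and $T>0$, and switch the noise off after time $T$. Put $S=\E\int_0^T\|g\|_{\HS}^2\dd t$. Take $V$ and $Q$ from Lemma~\ref{lem:V}, with its parameter $\gamma$ set to $0$. After time $T$, the paths of $Y$ decay exponentially, and hence so do those of $F$. By \eqref{diss},
\begin{equation}\label{zf1}
\E\int_0^\infty(q+Q)\dd t\le V(Y(0))+\frac{k_n}2S,\qquad \E\int_0^\infty|Y|^2\dd t\le C(|Y(0)|^2+S).
\end{equation}

Extend $Y$ and $\Xi=(F,v,y)$ by zero to negative times. Since $F$ is time-invariant, \eqref{q} gives $q(\Xi(t)-\Xi(t'))\ge0$ for all $t$ and $t'$. In terms of the associated bilinear form, $2q(\Xi(t),\Xi(t'))\le q(\Xi(t))+q(\Xi(t'))$. Multiply this by $\kappa(t-t')$ and integrate. Using $q(\Xi)\ge0$, $\int\kappa\le1$ and Plancherel's theorem, we obtain, path by path,
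\begin{equation}\label{zf2}
\frac1{2\pi}\int_\R\big[\hat\kappa\,q(\hat\Xi)+Q(\hat Y)\big]\dd\omega\le\int_0^\infty(q+Q)\dd t .
\end{equation}

Let $Y^\circ$ solve \eqref{cl} with $F=-v$, $g=0$ and $Y^\circ(0)=Y(0)$. Its $L^2(\dd t)$ norm is at most $C|Y(0)|$. Put $s=\ii\omega$, $\varphi=\hat y_0-\hat y_0^\circ$ and $\xi(\omega)=\int_0^Te^{-st}g\,\dd B_t$. Then $\E|\xi(\omega)|^2=S$ for every $\omega$. Since $Y-Y^\circ$ starts at zero,
\[
\hat y_i=s^i\varphi+\hat y_i^\circ,\qquad \hat F=s^{n+1}\varphi-\hat v^\circ-\xi .
\]
Substituting, we find
\[
\hat\kappa\,q(\hat\Xi)+Q(\hat Y)=(\gamma W+N)|\varphi|^2+\hat\kappa\ip{K(s)\varphi}{\xi}+\mathcal E .
\]
Here $\mathcal E$ collects the terms containing $\hat Y^\circ$. Since $\omega\hat\kappa(\omega)$ is bounded,
\[
|\mathcal E|\le C|\hat Y^\circ|\big(|\hat Y|+|\hat Y^\circ|+|\hat\kappa||\xi|\big).
\]
By \eqref{zf1}, $\E\int|\mathcal E|\dd\omega\le C|Y(0)|(|Y(0)|+\sqrt S)$. Moreover,
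\[
N|\varphi|^2+\hat\kappa\ip{K(s)\varphi}\xi\ge-\frac{\hat\kappa^2|K|^2}{4N}|\xi|^2,\qquad
\frac1{2\pi}\int W|\varphi|^2\dd\omega=\int_0^\infty|y-y^\circ|^2\dd t .
\]
Combining these facts with \eqref{zf1} and \eqref{zf2} gives
\[
\gamma\,\E\int_0^T|y|^2\dd t\le\Big(\frac{k_n}2+J\Big)S+C|Y(0)|\big(|Y(0)|+\sqrt S\big).
\]
So Lemma~\ref{lem:datko} applies with $\Gamma$ slightly larger than $(k_n/2+J)/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ti}]
(i) Step 2 of the proof of Theorem~\ref{thm:main} shows that $D$ is Hurwitz. If $\gamma_\infty\le k_nM^2/2$, then every $r$ is sustainable at intensity $1$ by Lemma~\ref{lem:worst}(iii). If $\gamma_1<k_nM^2/4$, then every $r$ is sustainable at intensity $0$ by Lemma~\ref{lem:worst}(ii). Both contradict \eqref{obstr}.

(ii) The bounds follow from (i) and Theorem~\ref{thm:main}. They give $M_0=M_*$ when $\gamma_*=\gamma_\infty$. Suppose now that $\gamma_*<\gamma_\infty$.

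Let $\Phi^*$ be $\Phi_{\tau,\beta}$ for an optimal pair, which exists by Lemma~\ref{lem:dual}. Let $\Phi^\infty$ be $\Phi_{\tau,\beta}$ for the pair $(L/(2k_n),Lk_n/2)$; its coefficient of $\omega^{2n}$ is $\gamma_\infty$. The function
\[
\psi_0=\frac{\Phi^*-\gamma_*W}{1+W}
\]
is continuous and nonnegative on $[0,\infty]$. It is positive at $0$, as in the proof of Lemma~\ref{lem:V}. So it has finitely many zeros $\omega_j$ in $(0,\infty)$, and possibly a zero at $\infty$.

Let $\kappa(t)=e^{-t^2/\Lambda^2}\sum_j(1-\cos\omega_jt)$. For large $\Lambda$, we have $\hat\kappa(\omega_j)<0$ for every $j$. Hence, for small $\delta>0$, the continuous function
\[
\psi_1=\frac{-\hat\kappa\Phi^*+\delta(\Phi^\infty-\Phi^*)}{1+W}
\]
is positive at each $\omega_j$. If $\infty$ is a zero of $\psi_0$, then also $\psi_1(\infty)=\delta(\gamma_\infty-\gamma_*)>0$.

For small $\varepsilon>0$, the polynomial $\Phi^\varepsilon=(1-\delta\varepsilon)\Phi^*+\delta\varepsilon\Phi^\infty$ corresponds to a pair in $\T$, and $\inf\Phi^\varepsilon/W>0$. By compactness of $[0,\infty]$, there is $c>0$ such that, for all small $\varepsilon$,
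\[
\frac{(1-\varepsilon\hat\kappa)\Phi^\varepsilon-\gamma_*W}{1+W}=\psi_0+\varepsilon\psi_1+O(\varepsilon^2)\ge\frac{\psi_0}2+2c\varepsilon .
\]
Apply Proposition~\ref{prop:ZF} with this pair, the kernel $\varepsilon\kappa$, and $\gamma=\gamma_*+c\varepsilon$. Then $N\ge(\psi_0/2+c\varepsilon)(1+W)$. By dominated convergence,
\[
J\le C\varepsilon\int_\R\hat\kappa^2\frac{\varepsilon}{\psi_0+\varepsilon}\dd\omega=o(\varepsilon).
\]
Thus $M_0^2\ge(\gamma_*+c\varepsilon)/(k_n/2+o(\varepsilon))>M_*^2$ for small $\varepsilon$.

(iii) We use Lemma~\ref{lem:dual}. If $L=0$, the objective is linear, so $\gamma_*=\gamma_1$. If $n=1$, the curve is a half-line and equals its convex hull.

Let $n=2$. A point of $\mathcal H$ has the form $(a,b)=(\int|K|^2\dd\mu,\int\Phi\,\dd\mu)$, where $\mu$ is a finitely supported measure on $(0,\infty)$ with $\int W\dd\mu=1$. Let $m_j=\int\omega^j\dd\mu$. The point mass with the same $m_2$ and $m_4$ has total mass $m_2^2/m_4\le m_0$. It gives a point $(a',b')$ of the curve with
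\[
a'\le a,\qquad b'-a'=b-a=-k_1m_4<0 .
\]
Since $\gamma_1>0$, we have $a'>b'>L\sqrt{a'}$, so $\sqrt{a'}>L$. The function $a\mapsto a-L\sqrt a$ is therefore increasing on $[a',\infty)$, and $b-L\sqrt a\ge b'-L\sqrt{a'}\ge\gamma_1$. Hence $\gamma_*=\gamma_1$.

The sharpness of $\sqrt2$ is proved in Section~\ref{sec:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Let $r_T^2=T^{-1}\int_0^T\E|y|^2\dd t$. For $k_nM^2/2<\gamma<\gamma_*$, \eqref{diss} and Minkowski's inequality give
\[
\gamma r_T^2\le V(Y(0))/T+\tfrac{k_n}2(\sigma+Mr_T)^2 .
\]
Letting $T\to\infty$ and then $\gamma\uparrow\gamma_*$ proves \eqref{ss}.

For a time-invariant plant, the Markov property and contraction give
\[
\big|\,\|y(t+h)\|_2-\|y(t)\|_2\big|\le Ce^{-\lambda t/2}\|Y(h)-Y(0)\|_2 .
\]
The last norm is bounded in $h$ by \eqref{estY}. So $\|y(t)\|_2$ converges.

For sharpness, fix $r<r'<\sigma/(M_*-M)$. By Lemma~\ref{lem:worst}(i), $r'$ is sustainable in $\F(L,M)$. If $\gamma_*=\gamma_\infty$, it is sustainable in $\F_0(L,M)$ by Lemma~\ref{lem:worst}(iii). Take the plant corresponding to $T$ and $\delta$, and let $Y$ be any of its solutions. By \eqref{estY}, $\limsup\|Y(t_0)\|_2\le C\sigma$. On $[t_0,t_0+T]$, compare $Y$ with the solution in the definition of sustainability. Contraction gives
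\[
\liminf_{t\to\infty}\|y(t)\|_2\ge r'-\delta-Ce^{-\lambda T/2}(C\sigma+C_{r'}).
\]
This exceeds $r$ for large $T$ and small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Necessity follows from Theorem~\ref{thm:ti}(i). For the remaining claims, it suffices to show that the stated inequalities make $D$ Hurwitz and $\gamma_*=\gamma_\infty$. Take $(\tau,\beta)=(L/(2k_n),Lk_n/2)$.

(i) Here $D$ is Hurwitz, $\tau<1$, and $\Phi_{\tau,\beta}=(1-\tau)k_0^2+\gamma_\infty W$.

(ii) Here $K(s)=k_n(s+b)^n$. For $\omega>0$ and $\phi=\arctan(b/\omega)$,
\[
\Re\frac{(\ii\omega)^{n+1}}{(\ii\omega+b)^n}=-\omega\cos^n\phi\,\sin n\phi\ge-n\omega\sin\phi\ge-nb .
\]
The function $s^{n+1}/(s+b)^n-s$ is bounded and analytic in the closed right half-plane. By the minimum principle, $\Re(D/K)\ge1-nb/k_n>0$ there, so $D$ is Hurwitz. Finally, $|K|^2\ge k_n^2W$, and hence
\[
\Phi_{\tau,\beta}\ge(1-nb/k_n-\tau)k_n^2W-\beta W=\gamma_\infty W.\qedhere
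\]
\end{proof}

\section{An Example}\label{sec:ex}
One family of classical PID controllers shows both that $\sqrt2$ is sharp and that linear drifts do not decide the problem.

\begin{proposition}\label{prop:ex}
Let $n=2$, $L=0$ and $(k_0,k_1,k_2)=(k,2,k)$. As $k\to\infty$,
\[
M_*^2\sim2/k,\qquad M_0^2\sim4/k .
\]
On the other hand, there is an absolute constant $c_0>0$ such that, for $k\ge5$ and $M^2<c_0k$, the gains stabilize the class of all plants in $\F_0(0,M)$ with linear drift $f=A(u-u^*)$, where $A$ is a constant matrix.
\end{proposition}

\begin{proof}
Below, $c$ and $C$ do not depend on $k\ge5$. The polynomial $D$ is Hurwitz, and
\[
|K|^2=k^2(1-\omega^2)^2+4\omega^2,\qquad \Phi=|K|^2-2\omega^4 .
\]
Considering $\omega^2\le3/2$ and $\omega^2\ge3/2$ separately shows that $\Phi\ge|K|^2/4$. Outside any fixed neighborhood of $\pm1$, we have $W\le Ck^{-2}|K|^2$. Also $\Phi/W\ge(4\omega^2-2\omega^4)/W$, and both sides equal $1$ at $\omega=1$. Hence $\gamma_*=\gamma_1\to1$, so $M_*^2\sim2/k$.

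Fix $\gamma\in(0,2)$. Take $\kappa$ concentrated near $\pm\pi$, with mass slightly less than one, so that $1-\hat\kappa(1)>\gamma$. Then $1-\hat\kappa\ge c$ on $\R$. With $\tau=\beta=0$,
\[
N=(1-\hat\kappa)k^2(1-\omega^2)^2+\big[(1-\hat\kappa)(4\omega^2-2\omega^4)-\gamma W\big].
\]
The bracket is positive near $\pm1$, so $N\ge c|K|^2$ there. Elsewhere the same bound holds for large $k$, by $\Phi\ge|K|^2/4$ and $W\le Ck^{-2}|K|^2$. Thus $J\le C$, and Proposition~\ref{prop:ZF} gives $M_0^2\ge\gamma/(k/2+C)$. Together with $M_0^2\le2M_*^2$, this proves $M_0^2\sim4/k$.

Now let $F=-Av$ with $A+A^\top\ge2I$. Consider the noise-free solution starting at $Y(0)=(0,0,h)$ with $|h|=1$. It satisfies $(s^3I+K(s)A)\hat y_0=h$ at $s=\ii\omega$. Taking the inner product with $K(s)\hat y_0$ gives $\Phi|\hat y_0|^2\le|K||\hat y_0|$, so $|\hat y_0|\le4/|K|$. Also, \eqref{diss} gives $\frac1{2\pi}\int\Phi|\hat y_0|^2\dd\omega\le k/2$. Therefore
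\[
2\pi\int_0^\infty|y|^2\dd t=\int_\R W|\hat y_0|^2\dd\omega\le16\int_{|\omega|\le2}\frac W{|K|^2}\dd\omega+\frac C{k^2}\int_{|\omega|\ge2}\Phi|\hat y_0|^2\dd\omega\le\frac Ck .
\]
By variation of constants and the It\^o isometry, the hypothesis \eqref{L2} of Lemma~\ref{lem:datko} holds with $\Gamma=C/k$. The free response is bounded uniformly in $A$ by \eqref{diss}. This proves the last claim.
\end{proof}

Thus a test restricted to linear drifts accepts values of $M$ of order $\sqrt k$, while the true margin is of order $1/\sqrt k$.

\section{Conclusion}
For every relative degree, we have found all extended PID gains that uniformly stabilize the time-varying stochastic class, and all gains that uniformly contract the time-invariant class. We have also found the worst steady-state error. For stabilization of the time-invariant class, the same condition is exact precisely when $\gamma_*=\gamma_\infty$.

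When $\gamma_*<\gamma_\infty$, we have not determined the time-invariant margin $M_0$. We know that it is strictly larger than $M_*$, and that it is at most $\sqrt2M_*$ if $n\le2$ or $L=0$. Its exact value, and the corresponding problem for scalar plants, remain open.

\section*{Appendix}
The first lemma is Kirszbraun's theorem \cite{Kir} after the change of variables used by Minty \cite{Minty}. Kirszbraun's theorem states that a $1$-Lipschitz map from a subset of a Euclidean space into a Euclidean space has a $1$-Lipschitz extension to the whole space.

\begin{lemma}\label{lem:ext}
Let $\varepsilon>0$. Suppose that an $\R^p$-valued map $\Pi_0(\eta,v)$, defined on a subset of $\R^l\times\R^p$, satisfies
\[
\ip{\Delta\Pi_0}{\Delta v}+\varepsilon|\Delta\Pi_0|^2\le|\Delta\eta|^2
\]
for every pair of points. Then it has a Lipschitz extension to $\R^l\times\R^p$ that satisfies the same inequality.
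\end{lemma}

\begin{proof}
The inequality says exactly that $v+2\varepsilon\Pi_0$ is a $1$-Lipschitz function of $(2\sqrt\varepsilon\,\eta,v)$. Extend this function by Kirszbraun's theorem.
\end{proof}

The second lemma is an averaging principle. Let $w(t,y)\in\R^p$, $\Pi(t,\eta,v)\in\R^p$ and $G(y)\in\R^l$ be globally Lipschitz functions of $t\in\R$, $y\in\R^{np}$, $\eta\in\R^l$ and $v\in\R^p$. Assume that $w(t,\cdot)$ is $L$-Lipschitz, $G$ is $M$-Lipschitz, $w(t,0)=\Pi(t,0,0)=0$, and
\begin{equation}\label{mon}
\ip{\Delta\Pi}{\Delta v}\le|\Delta\eta|^2\quad\text{for fixed }t .
\end{equation}
For $c\ge1$, mollify $\Pi$ in all variables at scale $1/c$, and subtract the value of the result at $(t,0,0)$. Call this map $\Pi_c$. It is smooth and Lipschitz, and $|\Pi_c-\Pi|\le C/c$. It satisfies \eqref{mon}, and it satisfies \eqref{slack} if $\Pi$ does.

Split $\R^d=\R^p\times\R^l$ into a slow and a fast part, take $m=1$, and define
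\begin{equation}\label{fastslow}
F=\Big(w(t,y^{\sS})-v^{\sS}+\Pi_c(t,\sqrt c\,v^{\sF},v^{\sS}),\ -(1+c)v^{\sF}\Big),\qquad g=\big(0,G(y^{\sS})\big).
\end{equation}
For fixed $(t,y)$, \eqref{mon} gives $\ip{\Delta F}{\Delta v}\le-|\Delta v|^2$. So this plant belongs to $\F(L,M)$ and has noise intensity $|G(0)|$. It is time-invariant if $w$ and $\Pi$ are.

\begin{lemma}\label{lem:avg}
Let $\zeta$ be standard normal. Let $\bar Y$ be a bounded solution on $\R$ of
\begin{equation}\label{avg}
\dot{\bar y}_i=\bar y_{i+1}\quad(i<n),\qquad
\dot{\bar y}_n=w(t,\bar y)-\bar v+\bar\Pi(t),\qquad
\bar\Pi(t)=\E\,\Pi\big(t,\sqrt{k_n/2}\,\zeta G(\bar y),\bar v\big).
\end{equation}
Let $Y$ solve \eqref{cl} for the plant \eqref{fastslow}, with $Y(t_0)=(\bar Y(t_0),0)$. Then, for each $T$,
\[
\sup_{t_0}\ \sup_{t_0\le t\le t_0+T}\|Y(t)-(\bar Y(t),0)\|_2\to0\qquad(c\to\infty).
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $c$ or $t_0$, so we take $t_0=0$. Put $\eta=\sqrt c\,v^{\sF}$ and $Z=\sqrt c\,(y_0^{\sF},\dots,y_{n-1}^{\sF})$. Then
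\[
\dot Z=\ell_1(Z,\eta),\qquad \dd\eta=\big[-ck_n\eta+\ell_2(Z,\eta)\big]\dd t+\sqrt c\,k_nG(y^{\sS})\dd B,
\]
where the linear maps $\ell_1,\ell_2$ do not depend on $c$. In particular, $\|Z(t)\|_2\le C\sup_{s\le t}\|\eta(s)\|_2$. Define
\[
\bar\eta(t)=\sqrt c\,k_n\int_0^te^{-ck_n(t-s)}G(\bar y(s))\dd B_s,\qquad \delta(t)=\sup_{s\le t}\|Y^{\sS}(s)-\bar Y(s)\|_2 .
\]
Then $\|\bar\eta\|_2\le C$. Variation of constants and the It\^o isometry give
\[
\|\eta(t)-\bar\eta(t)\|_2\le C\delta(t)+\frac Cc\sup_{s\le t}\|\eta(s)\|_2 .
\]
For large $c$ it follows that $\sup_{s\le t}\|\eta(s)-\bar\eta(s)\|_2\le C\delta(t)+C/c$. The slow equation then gives
\[
\delta(t)\le C\int_0^t\delta(s)\dd s+\frac Cc+\sup_{s\le T}\|I(s)\|_2,\qquad
I(t)=\int_0^t\big[\Pi(s,\bar\eta(s),\bar v(s))-\bar\Pi(s)\big]\dd s .
\]

To estimate $I$, let $h=c^{-1/2}$. For $s\ge h$, put
\[
\tilde\eta(s)=\sqrt c\,k_nG(\bar y(s))\int_{s-h}^se^{-ck_n(s-s')}\dd B_{s'} .
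\]
Since $\bar y$ is Lipschitz, $\|\bar\eta(s)-\tilde\eta(s)\|_2\le C(h+e^{-ck_nh})\le Ch$. The vector $\tilde\eta(s)$ is $G(\bar y(s))$ times a centered normal variable of variance $\frac{k_n}2(1-e^{-2ck_nh})$. So the mean of $\Pi(s,\tilde\eta(s),\bar v(s))$ differs from $\bar\Pi(s)$ by at most $Ch$. These random vectors have bounded variance, and they are independent at times more than $h$ apart. Hence $\|I(t)\|_2\le C\sqrt h$.

By Gronwall's inequality, $\delta(T)\to0$. Finally, $\|\eta\|_2$ and $\|Z\|_2$ stay bounded, so $\|Y^{\sF}\|_2\le C/\sqrt c$.
\end{proof}

The last lemma follows Datko's argument \cite{Datko} for passing from integral bounds to exponential decay.

\begin{lemma}\label{lem:datko}
Let $D$ be Hurwitz and $\gamma_*>0$. Suppose that on a subclass of $\F_0(L,M)$, with fixed constants $C$ and $\Gamma$,
\begin{equation}\label{L2}
\E\int_0^T|y|^2\dd t\le C|Y(0)|^2+\Gamma\,\E\int_0^T\|g\|_{\HS}^2\dd t
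\end{equation}
for all $T$ and all initial states. If $\Gamma M^2<1$, then the gains stabilize this subclass.
\end{lemma}

\begin{proof}
For some $\delta>0$ we have $\Gamma(\sigma+M|y|)^2\le(1-\delta)|y|^2+C\sigma^2$. So \eqref{L2} bounds $\E\int_0^T|y|^2\dd t$, and hence $\E\int_0^T\|g\|_{\HS}^2\dd t$, by $C(|Y(0)|^2+\sigma^2T)$. Then \eqref{diss} gives
\[
\E|Y(T)|^2+\E\int_0^T|Y|^2\dd t\le C(|Y(0)|^2+\sigma^2T).
\]
By the Markov property, $\E|Y(T)|^2\le C(\E|Y(t)|^2+\sigma^2T)$ for $0\le t\le T$. Averaging over $t$ gives
\[
\E|Y(T)|^2\le CT^{-1}|Y(0)|^2+C(1+T)\sigma^2 .
\]
Fix $T$ with $C/T\le1/2$ and iterate, using \eqref{apriori} between multiples of $T$. This gives \eqref{estY}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Datko} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, \emph{J. Math. Anal. Appl.} 32 (1970), 610--616.
\bibitem{KS} A. Kharitenko and C. W. Scherer, On the exactness of a stability test for discrete-time Lur'e systems with slope-restricted nonlinearities, \emph{IEEE Trans. Automat. Control} 69 (2024), 4851--4858.
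\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.
\bibitem{Kir} M. D. Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, \emph{Fund. Math.} 22 (1934), 77--108.
\bibitem{Levit} M. V. Levit, A frequency test for absolute stochastic stability of nonlinear systems of It\^o differential equations, \emph{Uspekhi Mat. Nauk} 27:4 (1972), 215--216.
\bibitem{Minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.
\bibitem{PU} P. V. Pakshin and V. A. Ugrinovskii, Stochastic problems of absolute stability, \emph{Avtomat. i Telemekh.} 2006, no. 11, 122--158.
\bibitem{QZ} B. Qu and C. Zhao, Theory and design of extended PID control for stochastic systems with structural uncertainties, arXiv:2512.02467, 2025.
\bibitem{ZF} G. Zames and P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, \emph{SIAM J. Control} 6 (1968), 89--108.
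\bibitem{Z26} C. Zhao, Exact PID and PI gain regions for uncertain non-affine MIMO systems, arXiv:2609.11130, 2026.
\bibitem{ZG17} C. Zhao and L. Guo, PID controller design for second order nonlinear uncertain systems, \emph{Sci. China Inf. Sci.} 60 (2017), 022201.
\bibitem{ZG22} C. Zhao and L. Guo, Towards a theoretical foundation of PID control for uncertain nonlinear systems, \emph{Automatica} 142 (2022), 110360.
\bibitem{ZY} C. Zhao and S. Yuan, Tracking performance of PID for nonlinear stochastic systems, arXiv:2303.10537, 2023.
\bibitem{ZZ} C. Zhao and Y. Zhang, Understanding the capability of PD control for uncertain stochastic systems, arXiv:2205.04914, 2022.
\bibitem{ZZG} C. Zhao, J. Zhu and L. Guo, Necessary and sufficient criteria for global PID regulation of nonlinear uncertain systems, arXiv:2610.32703, 2026.
\end{thebibliography}

\end{document}
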